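\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\HS}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\inte}{\operatorname{int}}

\title{Non-periodic first bifurcations\\ with full probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every closed manifold of dimension at least three we find $C^2$-open sets of families of diffeomorphisms that lose hyperbolicity at a Kupka-Smale map, for all but countably many values of the remaining parameters. In every $C^r$ topology, $2\le r\le\infty$, the same happens for generic arcs in an open set. On every closed surface we obtain Kupka-Smale first bifurcations with probability arbitrarily close to one, in open sets of families that start at Morse-Smale diffeomorphisms.
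\end{abstract}

\section{Introduction}

Let $M$ be a closed smooth manifold and let $\HS$ be the open set of its hyperbolic diffeomorphisms, meaning Axiom A with no cycles. When an arc of diffeomorphisms leaves $\HS$, one would like to know what has gone wrong at the exit. In the classical examples \cite{NPT,PT} periodic orbits are to blame, in one of two ways:
\begin{description}
\item[(NH)] some periodic orbit ceases to be hyperbolic;
\item[(NT)] a stable and an unstable manifold of periodic orbits become tangent.
\end{description}
A diffeomorphism is \emph{Kupka-Smale} if it has neither defect.

Newhouse and Palis \cite{NP76} conjectured that (NH) and (NT) account for the first bifurcation of generic arcs starting at a Morse-Smale diffeomorphism. This holds when the limit set is finite at the bifurcation \cite{NPT}. Bonatti and Viana conjectured that, in terms of probability, other exits from $\HS$ are not negligible; see \cite[Conjecture 3.33]{BDV}. Horita, Muniz and Sabini confirmed this for circle maps \cite{HMS07} and then for surfaces \cite{HMS}. They found an open set of two-parameter families $f_{a,\theta}$ of class $C^r$, $r\ge3$, that reach $\partial\HS$ at a Kupka-Smale diffeomorphism with a cubic tangency, for a positive measure set of values of $a$. That set comes from Benedicks-Carleson parameter exclusion. Leplaideur and Rios \cite{LR} later gave explicit examples with prescribed itineraries. These works leave open whether Kupka-Smale exits can have full probability, and whether they can be generic. We show that both occur from dimension three on.

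A \emph{family} is a $C^r$ map $(a,\theta,z)\mapsto f_{a,\theta}(z)$, where $a\in[-1,1]^m$, $\theta\in[-2,2]$, and each $f_{a,\theta}$ is a diffeomorphism of $M$. For $m=0$ this is an arc, and $m=1$ is the case considered in \cite{HMS}. Our families have $f_{a,-2}\in\HS$, and we put
\[
\theta^*=\theta^*(a)=\min\{\theta: f_{a,\theta}\notin\HS\}.
\]

\begin{maintheorem}\label{t.A}
Let $d=\dim M\ge3$, $2\le r\le\infty$ and $0\le m\le d-2$. There is a non-empty $C^2$-open set $\UU_m$ of $C^r$ families for which $\theta^*:[-1,1]^m\to(-2,2)$ is well defined and Lipschitz and, for every $a$,
\begin{itemize}
\item[(a)] $f_{a,\theta^*}$ has a quadratic tangency between the stable manifold of a fixed point and an unstable leaf of a horseshoe;
\item[(b)] $f_{a,\theta^*}$ is in the boundary of a connected component of $\HS$ that does not depend on $a$;
\item[(c)] the limit set of $f_{a,\theta^*}$ is hyperbolic, and hence so are all periodic points.
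\end{itemize}
For every family in $\UU_m$ and all but countably many $a$,
\begin{itemize}
\item[(d)] no leaf as in (a) is associated to a periodic point, and $f_{a,\theta^*}$ is Kupka-Smale.
\end{itemize}
If $m<d-2$, then for a residual set of families in $\UU_m$ item (d) holds for every $a$.
\end{maintheorem}

With $m=1$, positive measure becomes ``all but countably many'' when $d\ge3$, and generically ``all'' when $d\ge4$. With $m=0$, the theorem says that (NH) and (NT) do not exhaust the generic ways of leaving $\HS$, on any manifold of dimension at least three.

On surfaces we make the probability as close to one as we wish. We also move the phenomenon to the setting of the Newhouse-Palis conjecture.

\begin{maintheorem}\label{t.B}
Let $M$ be any closed surface and let $\varepsilon>0$. There is a non-empty open set of $C^\infty$ families, with $m=1$, each of which has a compact set $\mathcal A\subset[-1,1]$ of Lebesgue measure larger than $2-\varepsilon$ such that, for $a\in\mathcal A$,
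\begin{itemize}
\item[(1)] $\theta^*(a)$ is well defined and $f_{a,\theta}$ is Morse-Smale for all $\theta<\theta^*(a)$;
\item[(2)] $f_{a,\theta^*}$ is Kupka-Smale, has finitely many periodic points, and acts on a smooth invariant circle as an irrational rotation.
\end{itemize}
These maps $f_{a,\theta^*}$ are in the boundary of a single connected component of the set of Morse-Smale diffeomorphisms.
\end{maintheorem}

We do not know whether full measure can be reached on a surface. Nor do we decide the Newhouse-Palis conjecture in its original form: the arcs of Theorem~\ref{t.A} start with a horseshoe, and Theorem~\ref{t.B} is a statement about measure.

Neither proof uses the cubic tangencies of \cite{HMS}. The bifurcation in Theorem~\ref{t.A} is a homoclinic $\Omega$-explosion of a horseshoe \cite{PT}. On a surface, the first leaves to touch in such an explosion border gaps of the horseshoe, and those leaves are periodic \cite{NP73}. In higher dimension the first leaf corresponds to an extreme point of the convex hull of a Cantor set, and we arrange that this hull has no corners in a range of directions. The corner-cutting curves of de Rham \cite{dR} are a classical instance of such behaviour. Its robustness comes from a covering property in the space of directions, in the spirit of the blenders of Bonatti and D\'\i az \cite{BD} and of their use in Grassmann bundles by Barrientos and Raibekas \cite{BR}.

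The bifurcation in Theorem~\ref{t.B} is a quasi-periodic saddle-node. Its local theory is due to Chenciner \cite{Ch} and to Broer, Huitema, Takens and Braaksma \cite{BHTB}. Our contribution there is the application to first bifurcations; we include a proof of the local statement in the form that we need.

\section{Proof of Theorem~\ref{t.B}}

Throughout the paper, $f_0$ is the time-one map of a Morse-Smale gradient flow on $M$. Both constructions modify $f_0$ inside a compact set, and the following remark takes care of the other orbits.

\begin{rem}\label{r.out}
Let $B\subset M$ be compact and let $f=h\circ\tilde f$, where $h$ is a diffeomorphism supported in $\inte B$ and $\tilde f$ is $C^1$-close to $f_0$. Then $\tilde f$ is Morse-Smale. An $f$-orbit that avoids $B$ is an $\tilde f$-orbit, and $f=\tilde f$ near its closure. So it is a hyperbolic fixed point, or a transverse intersection of invariant manifolds of two such points. These orbits form no cycles.
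\end{rem}

\subsection{The model}

Let $M$ be a surface, let $\TT=\RR/\mathbb Z$, and fix a small $\kappa\in(0,1/20)$. The punctured basin of a sink of $f_0$ has coordinates $(x,y)\in\TT\times\RR$ in which $f_0(x,y)=(x,y+\kappa)$. Let $B$ be the disc formed by the sink and $\{y\ge-3\}$. Take a smooth function $\chi:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\tau=(a,\theta)$ put
\[
F_\tau(x,y)=\Big(x+a\chi(y),\ y+\kappa(1-\chi(y))+\kappa\chi(y)\big(y^2-\theta/4\big)\Big),
\]
and $F_\tau=f_0$ elsewhere. For small $\kappa$ this is a diffeomorphism, and $F_\tau\circ f_0^{-1}$ is supported in $\inte B$. The increment of $y$ is at least $\kappa/16$ when $|y|\ge3/4$, and at least $-\kappa/2$ everywhere.

Let $(f_\tau)$ be a nearby family. Then Remark~\ref{r.out} applies, $f_\tau(B)\subset B$, and
\begin{equation}\label{e.alt}
\begin{array}{l}
\text{an orbit that meets $B$ either converges to the sink,}\\
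\text{or stays in $\{|y|\le4/5\}$ from some time on.}
\end{array}
\end{equation}

\subsection{Neutral invariant circles}

Fix $\gamma>0$ so small that the compact set
\[
\mathcal D=\{\rho\in[-1+\gamma,1-\gamma]:\ |q\rho-p|\ge\gamma q^{-2}\text{ for all integers }p,\ q\ge1\}
\]
has measure larger than $2-\varepsilon/2$.

\begin{prop}\label{p.kam}
Let $(f_\tau)$ be $C^\infty$-close to $(F_\tau)$. For every $\rho\in\mathcal D$ there are a parameter $\tau_\rho=(a_\rho,\theta_\rho)$, a smooth embedding $K:\TT\to\TT\times\RR$, a smooth matrix function $P$ with first column $K'$, and a function $t$, such that
\[
f_{\tau_\rho}(K(x))=K(x+\rho),\qquad
Df_{\tau_\rho}(K(x))P(x)=P(x+\rho)\begin{pmatrix}1&t(x)\\0&1\end{pmatrix}.
\]
If the families are close enough, then $K(x)-(x,0)$ and $P-\mathrm{Id}$ are as $C^2$-small as we wish, uniformly in $\rho$, and $\rho\mapsto\tau_\rho-(\rho,0)$ is as small as we wish in the Lipschitz norm.
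\end{prop}

We use the following form of the Nash-Moser theorem.

\begin{theorem}[{Hamilton \cite[Part III, Theorem 3.3.1]{Ha}}]\label{t.ham}
Let $\mathcal F(X,G)$ be a smooth tame map between tame Fr\'echet spaces, defined in a neighborhood $U$ of a zero $(X_0,G_0)$. Suppose there are smooth tame maps $\mathcal V(X,G)Y$, linear in $Y$, and $\mathcal Q(X,G)\{Y',Y\}$, bilinear in $(Y',Y)$, such that on $U$
\[
D_X\mathcal F\,\mathcal VY=Y+\mathcal Q\{\mathcal F,Y\}.
\]
Then for every $G$ near $G_0$ there is $X$ with $(X,G)\in U$ and $\mathcal F(X,G)=0$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p.kam}]
We treat all $\rho$ at once. Let $\mathcal L$ be the Banach algebra of Lipschitz functions on $\mathcal D$, and let $\mathcal E$ be the tame space $C^\infty(\TT,\mathcal L)$. Products and substitution into smooth functions are smooth tame operations on $\mathcal E$. The estimates are those of the scalar case, with one more derivative of the outer function.

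Write $R(x)=x+\rho$. Let $\mathcal I\varphi$ be the solution with zero average of
\[
(\mathcal I\varphi)\circ R-\mathcal I\varphi=\varphi-\textstyle\int\varphi .
\]
The operators $\varphi\mapsto\varphi\circ R$ and $\mathcal I$ are Fourier multipliers whose $n$-th coefficients have $\mathcal L$-norms $O(|n|)$ and $O(|n|^5)$. Hence they are tame.

The unknown is $X=(K-(x,0),\tau)\in\mathcal E^2\times\mathcal L^2$, and $X_0$ is given by $K=(x,0)$, $\tau=(\rho,0)$. The datum $G$ is the difference $f_\tau-F_\tau$. Only its values near $a\in\mathcal D$, $\theta=y=0$ matter, so after a fixed cut-off we regard it as a smooth function on a $4$-torus. Put $\mathcal F=(E,\lambda)\in\mathcal E^2\times\mathcal L$, where
\[
E=f_\tau\circ K-K\circ R,\qquad \lambda=\int_\TT\log\det Df_\tau(K(x))\,dx .
\]
Then $\mathcal F(X_0,0)=0$. Near this zero define
\begin{gather*}
\ell=\mathcal I(\log\det Df_\tau\circ K),\qquad
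P=\begin{pmatrix}K_1'&0\\K_2'&e^\ell/K_1'\end{pmatrix},\\
A=(P\circ R)^{-1}(Df_\tau\circ K)P .
\end{gather*}
The first column of $A$ is $(1,0)+(P\circ R)^{-1}E'$, and $\det A=e^\lambda$. Therefore, with $t=A_{12}$,
\begin{equation}\label{e.A}
A=\begin{pmatrix}1&t\\0&1\end{pmatrix}+A_1,
\end{equation}
where $A_1$ is linear in $(E',\lambda)$ with smooth tame coefficients.

The variation of $E$ in the direction $(P\zeta,\dot\tau)$ is
\[
(P\circ R)(A\zeta-\zeta\circ R+C\dot\tau),\qquad C=(P\circ R)^{-1}(\partial_\tau f_\tau\circ K).
\]
To define $\mathcal V$ on $Y=((P\circ R)\varphi,\nu)$, we drop $A_1$ and solve
\begin{gather*}
\zeta_1-\zeta_1\circ R+t\zeta_2+(C\dot\tau)_1=\varphi_1,\qquad
\zeta_2-\zeta_2\circ R+(C\dot\tau)_2=\varphi_2,\\
D\lambda\,(P\zeta,\dot\tau)=\nu .
\end{gather*}
Set $\zeta_2=b+\mathcal I((C\dot\tau)_2-\varphi_2)$, with $b\in\mathcal L$, and $\zeta_1=\mathcal I(t\zeta_2+(C\dot\tau)_1-\varphi_1)$. The first two equations then reduce to their averages, and we are left with a $3\times3$ linear system over $\mathcal L$ for $(\dot a,\dot\theta,b)$. At $(X_0,0)$ it reads
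\[
\dot a=\textstyle\int\varphi_1,\qquad -\frac\kappa4\dot\theta=\int\varphi_2,\qquad 2\kappa b=\nu,
\]
so it is invertible nearby. This defines a smooth tame $\mathcal V$. The error $(P\circ R)A_1\zeta$ is bilinear in $(\mathcal F,Y)$.

Theorem~\ref{t.ham} now gives a zero of $\mathcal F$ in any prescribed neighborhood of $X_0$. At a zero we have $A_1=0$, and \eqref{e.A} is the required identity.
\end{proof}

\subsection{The first bifurcation}

Let $\mathcal A=\{a_\rho:\rho\in\mathcal D\}$. The map $\rho\mapsto a_\rho$ is Lipschitz-close to the identity, so $\mathcal A$ is a compact subset of $[-1,1]$ of measure larger than $2-\varepsilon$.

Fix $a=a_\rho$. The map $\Psi(x,y)=K(x)+P(x)(0,y)$ is $C^2$-close to the identity on $\{|y|\le1\}$. Let $Y_\theta$ be the second component of $\Psi^{-1}\circ f_{a,\theta}\circ\Psi$ on $\{|y|\le0.85\}$. Proposition~\ref{p.kam} gives $Y_{\theta_\rho}(x,0)=0$ and $\partial_yY_{\theta_\rho}(x,0)=1$. Closeness to the model gives $\partial_y^2Y_\theta\ge\kappa$ and $\partial_\theta Y_\theta\le-\kappa/8$. Hence
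\begin{equation}\label{e.lyap}
Y_\theta(x,y)-y\ \ge\ \frac\kappa2y^2+\frac\kappa8(\theta_\rho-\theta)\qquad\text{for }\theta\le\theta_\rho .
\end{equation}

If $\theta<\theta_\rho$, then \eqref{e.alt} and \eqref{e.lyap} show that $B$ lies in the basin of the sink. The stable manifold of a sink is open, so it is transverse to everything. By Remark~\ref{r.out}, $f_{a,\theta}$ is Morse-Smale.

If $\theta=\theta_\rho$, a periodic point in $B$ other than the sink would lie on $K(\TT)$, where the map is an irrational rotation. So there is none. Every intersection of invariant manifolds of periodic points therefore either has its orbit outside $B$ or lies in the basin of the sink. Thus $f_{a,\theta_\rho}$ is Kupka-Smale. It is not Axiom A, since it has finitely many periodic points and an infinite non-wandering set. Hence $\theta^*(a)=\theta_\rho$.

Finally, when $\theta=-2$ the increment of $y$ is positive on $\{|y|\le3\}$ for every $a\in[-1,1]$. So $a\mapsto f_{a,-2}$ is a path of Morse-Smale diffeomorphisms joining all the arcs above. This proves Theorem~\ref{t.B}. \qed

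\section{The families}\label{s.fam}

From now on $d=\dim M\ge3$ and $k=d-2$. We work with $m=k$ until the end of Section~\ref{s.proof}, and write $\tau=(a,\theta)\in[-1,1]^k\times[-2,2]$. Points of $\RR^d$ are $z=(x,y)$, with $x\in\RR$ and $y=(u,v)\in\RR^k\times\RR$. Let $D$ be the closed ball $\{|y|\le2\}$, let $e_1$ be the unit vector of the $u_1$-axis, and put $B=[-10,12]\times D$.

For a sign $\sigma=\pm$ define
\begin{align*}
L_\sigma(u,v)&=\big(-\tfrac32\sigma u_k,\ u_1,\dots,u_{k-1},\ v+\tfrac32u_k\big),\\
S_\sigma(s_1,\dots,s_k)&=\big(s_2,\dots,s_k,\ \tfrac32(1-\sigma s_1)\big).
\end{align*}
The linear map $L_\sigma$ is invertible, and
\begin{equation}\label{e.dual}
L_\sigma^*(s\cdot du+dv)=S_\sigma(s)\cdot du+dv .
\end{equation}

Let $J=[5,7]$. We fix three smooth objects on $[-10,12]$.

\begin{itemize}
\item[$(H_1)$] A function $g$ with $g([-8,12])\subset[-9,11]$ and
\[
\begin{array}{ll}
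g(x)=x-1\ \text{ on }[-10,-7],& g(x)\le x-1\ \text{ on }[-7,-\frac15],\\[2pt]
g(x)=10x\ \text{ on }[-\frac15,1],& g\ge10\ \text{ on }[1,2],\\[2pt]
g(x)=30-10x\ \text{ on }[2,\frac{16}5],\quad& g\le-1\ \text{ on }[\frac{16}5,5]\cup[7,12],\\[2pt]
g(x)=-(x-6)^2\ \text{ on }J.&
\end{array}
\]
We call the intervals $[-\frac15,1]$ and $[2,\frac{16}5]$ by the names $I_+$ and $I_-$, in the order for which $g'\det L_\sigma>0$ on $I_\sigma$.

\item[$(H_2)$] A curve $c$ in $\inte D$ with $c=0$ on $[-10,-7]$, $c=\sigma e_1$ on $I_\sigma$, and $c(x)=(0,-1+(x-6)/10)$ on $J$. It runs through a simple arc with non-zero speed, except for its pauses on $[-10,-7]$, $I_+$ and $I_-$. Since $g'\ne0$ during the pauses, $\Gamma=(g,c)$ is an embedded arc in $\RR^d$.

\item[$(H_3)$] Linear maps $N(x):\RR^{d-1}\to\RR^d$ with $\det(\Gamma',N)>0$, such that $Ny=(0,y)$ on $[-10,-7]$, $Ny=(0,L_\sigma y)$ on $I_\sigma$, and
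\[
N(u,v)=(v,\pm u_1,u_2,\dots,u_k,0)\quad\text{on }J .
\]
The last sign is chosen to make the determinant positive. The definition extends over the remaining intervals because the completions of a non-zero vector to a positive basis form a connected set.
\end{itemize}

Let $\chi$ now be a smooth function equal to $1$ on $J$ and supported in $[4,8]$. For small $\delta>0$, the tubular neighborhood theorem shows that
\[
F_\tau(x,u,v)=\Gamma(x)+\delta N(x)\big(u,\ v+\chi(x)(\theta+a\cdot u)\big)
\]
is an embedding of $B$ for every $\tau$. Put $B_\sigma=I_\sigma\times D$ and $B_J=J\times D$. On $B_\sigma$ we have
\[
F_\tau(x,y)=(g(x),T_\sigma y),\qquad T_\sigma y=\sigma e_1+\delta L_\sigma y,
\]
and on $B_J$ the first coordinate of $F_\tau$ is $-(x-6)^2+\delta(\theta+a\cdot u+v)$.

We now place this model in $M$. Take a small open disc in a regular level of the Morse function, all of whose points flow from one source to one sink. Its saturation by the flow has coordinates $\RR\times\RR^{d-1}$ in which $f_0(x,y)=(x-1,y)$. After replacing $y$ by $\delta^{-x}y$ we have $f_0(x,y)=(x-1,\delta y)$. Thus $F_\tau=f_0$ over $[-10,-7]$.

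Let $j_t$, $0\le t\le1$, be an isotopy of embeddings of $B$ in itself that changes only $x$. We take it to be the identity for $t=0$ and over $[-10,-8]$, with $j_1(B)\subset[-10,-7]\times D$. Then $f_0\circ j_t$ followed by $F_\tau\circ j_{1-t}$ is an isotopy from $f_0|B$ to $F_\tau$. It is stationary over $[-10,-8]$, and the rest moves inside a compact subset of $\inte B$. The isotopy extension theorem, with parameters, gives a smooth family of diffeomorphisms $h_\tau$ supported in $\inte B$ such that $F_\tau=h_\tau\circ f_0$ on $B$. We define $F_\tau$ on all of $M$ by this formula.

The set $\UU_k$ is a small $C^2$-neighborhood of $(F_\tau)$ in the space of $C^r$ families. We often write $f$ for $f_\tau$. Remark~\ref{r.out} applies with $\tilde f=h_\tau^{-1}\circ f$.

\begin{rem}
The constants are chosen in the following order. First comes a small $\eta>0$, used in Section~\ref{ss.ext}, which depends only on $k$. Then comes $\delta\ll\eta$, and last the size of $\UU_k$. Constants in $O(\cdot)$ are independent of all three. We write $o(1)$ for a quantity that tends to zero with the size of $\UU_k$, for fixed $\delta$, uniformly in points, parameters and itineraries.
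\end{rem}

\section{Overview of the affine model}

This section explains the mechanism for $F_\tau$ itself. It is not used in the proofs.

\paragraph{The first leaf to touch.}
The boxes $B_\pm$ carry a horseshoe. Its unstable leaves are the horizontal lines through the Cantor set $\mathcal C=T_+\mathcal C\cup T_-\mathcal C$, and $\{x=0\}$ is the local stable manifold of a fixed point. Over $J$ the leaf through $(u,v)$ is folded, with its tip at $x=\delta(\theta+a\cdot u+v)$. Everything to the left of $\{x=0\}$ escapes. So the first bifurcation occurs at $\theta=-H(a)$, where
\[
H(s)=\max\{s\cdot u+v:(u,v)\in\mathcal C\}.
\]

\paragraph{The itinerary of that leaf.}
By \eqref{e.dual},
\[
H(s)=\max_{\sigma=\pm}\{\sigma s_1+\delta H(S_\sigma s)\}.
\]
The best $\sigma$ is the sign of $s_1$, unless $s_1$ is nearly zero. For $k=1$ the successive slopes thus essentially follow the tent map $s\mapsto\frac32(1-|s|)$, and they stay bounded.

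\paragraph{Absence of corners.}
Long compositions of the maps $S_\sigma$ are expanding. Two different slopes therefore cannot both stay bounded along the same sequence of signs. So each leaf is extremal for at most one $a$, and only countably many leaves are periodic.

\section{Arguments in the nonlinear setting}

\subsection{Leaves, discs and escape}

Let $X=[-\frac12,9]$. A \emph{vertical disc} is a graph $\{x=\psi(y)\}$, where $\psi:D\to X$ has first and second derivatives bounded by a number $\zeta$. We use $y$ as a coordinate on it.

\begin{lemma}\label{l.graph}
For a suitable $\zeta=o(1)$ the following hold.
\begin{enumerate}
\item For $\omega=(\omega_n)_{n\ge1}\in\{+,-\}^{\mathbb N}$, the \emph{leaf}
\[
W_\omega=\{z\in X\times D:\ f^{-n}(z)\in B_{\omega_n}\text{ for all }n\ge1\}
\]
is a graph $y=Y_\omega(\tau,x)$ over $X$. The map $Y_\omega$ is $o(1)$-close in $C^2$ to the constant $\lim_n T_{\omega_1}\cdots T_{\omega_n}(0)$.
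\item The set $\Lambda=\bigcap_{n\in\mathbb Z}f^n(B_+\cup B_-)$ is a hyperbolic horseshoe, and each leaf lies in the unstable manifold of a point of $\Lambda$. The fixed point $Q\in\Lambda$ near $x=0$ has a local stable manifold $x=\psi_Q(\tau,y)$, $y\in D$, with $\|\psi_Q\|_{C^2}=o(1)$.
\item If $V$ is a vertical disc, so is $f^{-1}(V)\cap B_\sigma$. The map that $f$ induces from this disc to $V$ is $o(1)$-close to $T_\sigma$ in $C^2$.
\end{enumerate}
The graphs in items 1 and 2 depend continuously on $f$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
This is the graph transform with parameters; see \cite{HPS} or \cite[Appendix 1]{PT}. We have $X\subset\inte g(I_\sigma)$, $I_\sigma\subset\inte X$ and $T_\sigma(D)\subset\inte D$. For the model the two transforms are
\[
Y\mapsto T_\sigma\circ Y\circ(g|I_\sigma)^{-1},\qquad \psi\mapsto(g|I_\sigma)^{-1}\circ\psi\circ T_\sigma .
\]
They divide by at least $10$ the $C^0$ distances and the bounds on derivatives of orders one and two, including derivatives in $\tau$. For $f$, the implicit function theorem shows that they are still $C^0$ contractions, and that they take a bound $\zeta\le1$ on these derivatives to $\zeta/2+o(1)$. The limit graphs are $C^2$ by the fibre contraction theorem.
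\end{proof}

By the intermediate value theorem, every vertical disc meets every leaf.

For $z\in B_J$ write $f(z)=(x',y')$ and define
\[
\Phi(z)=\Phi_\tau(z)=\delta^{-1}\big(x'-\psi_Q(\tau,y')\big).
\]
Then $\{\Phi=0\}\subset W^s(Q)$ and, in the $C^2$ norm in $(\tau,z)$,
\begin{equation}\label{e.Phi}
\Phi_\tau(x,u,v)=\theta+a\cdot u+v-\delta^{-1}(x-6)^2+o(1).
\end{equation}

\begin{lemma}\label{l.escape}
\leavevmode
\begin{enumerate}
\item If $z\in B\setminus(B_+\cup B_-\cup B_J)$, then $f(z)\notin X\times D$, and the orbit of $z$ leaves $B$ in a bounded number of steps.
\item If $z\in B_J$ and $\Phi(z)<0$, then the orbit of $z$ leaves $B$ without returning to $B_J$.
\item An orbit that leaves $B$ never returns, and converges to a sink. An orbit that enters $B$ comes from a source.
\end{enumerate}
\end{lemma}

\begin{proof}
On $B$, the first coordinate of $f$ is within $1/10$ of $g(x)$ and the second lies in $\inte D$. While $x\le-1/5$, each step lowers $x$ by at least $9/10$. Points over $[\frac{16}5,5]\cup[7,12]$ are sent to $x\le-9/10$, and points over $[1,2]$ to $x>9$. This gives item 1.

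Over $[-\frac15,1]$ the function $x-\psi_Q(\tau,y)$ is multiplied by $10+o(1)$ at each step. If it is negative, the orbit moves into $\{x\le-1/5\}$. This gives item 2.

Since $h_\tau$ is supported in $\inte B$, we have $f(z)\in B$ exactly when $\tilde f(z)\in B$, and $f(z)=\tilde f(z)$ otherwise. If $z\in B$ and $\tilde f(z)\notin B$, then $\tilde f^2(z)$ is close to $[-12,-11]\times D$. The forward $f_0$-iterates of this compact set avoid $B$ and converge to the sink, and this persists for $\tilde f$ and nearby points. So there are no returns. Consequently, the past of an orbit that enters $B$ is the past under $\tilde f$ of a point of $B$. By compactness, $B$ lies in the unstable manifold of the source of $\tilde f$.
\end{proof}

\subsection{Extremal points}\label{ss.ext}

Let $Z$ be the set of points of $B_J$ whose backward orbit either stays in $B$ forever, or returns to $B_J$ before leaving $B$. It is compact, and it contains $W_\omega\cap B_J$ for every $\omega$. Put
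\[
\mu(\tau)=\max_Z\Phi_\tau ,
\]
and call $z\in Z$ \emph{extremal} if $\Phi_\tau(z)=\mu(\tau)$. We will follow $\Phi$ along the backward orbit of an extremal point.

Consider the box of slopes
\[
\Sigma=\{s\in\RR^k:\ |s_j|\le2-j/(4k)\text{ for }1\le j\le k\}.
\]
It has the following covering property:
\begin{equation}\label{e.cover}
s\in\Sigma\ \text{ and }\ \sigma s_1\ge-1/10\quad\Longrightarrow\quad S_\sigma(s)\in\inte\Sigma .
\end{equation}
Indeed, the bounds decrease strictly with $j$, and the last coordinate of $S_\sigma(s)$ lies in $[-\frac32,\frac{33}{20}]\subset(-\frac74,\frac74)$. By compactness, these images stay at a distance from $\partial\Sigma$ that is bounded below in terms of $k$.

Call $\phi\in C^2(D)$ \emph{admissible, with slope $s$}, if $D\phi(0)=(s,1)$ with $s\in\Sigma$, and $\|D^2\phi\|\le\eta$ on $D$. In that case
\begin{equation}\label{e.taylor}
\phi(u,v)-\phi(0)=s\cdot u+v+O(\eta).
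\end{equation}

\begin{lemma}\label{l.pull}
Let $\phi$ be admissible with slope $s$, and suppose $\sigma s_1\ge-1/10$. If $G:D\to D$ is $o(1)$-close to $T_\sigma$ in $C^2$, then $\phi\circ G$ is a positive multiple of an admissible function.
\end{lemma}

\begin{proof}
We have $D\phi=(s,1)+O(\eta)$ on $D$. By \eqref{e.dual} and the chain rule,
\begin{align*}
D(\phi\circ G)(0)&=\delta\big[(S_\sigma(s),1)+O(\eta)\big]+o(1),\\
\|D^2(\phi\circ G)\|&=O(\delta^2\eta)+o(1).
\end{align*}
Divide by $\partial_v(\phi\circ G)(0)=\delta(1+O(\eta))$. The new slope is $S_\sigma(s)+O(\eta)$, which lies in $\Sigma$ by \eqref{e.cover} when $\eta$ is small. The new second derivative is $O(\delta\eta)+o(1)$, which is at most $\eta$.
\end{proof}

\begin{prop}\label{p.ext}
Let $z$ be extremal and put $z_n=(x_n,y_n)=f^{-n}(z)$. Then $z$ lies on a leaf $W_\omega$ and is a non-degenerate critical point of $\Phi|W_\omega$. For every $n\ge0$, the covector $D(\Phi\circ f^n)(z_n)$ is a positive multiple of
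\[
p_n\,dx+s^{(n)}\cdot du+dv,\qquad\text{with } |p_n|\le1,\quad|s^{(n)}|_\infty\le3 .
\]
\end{prop}

\begin{proof}
We construct by induction vertical discs $V_n\ni z_n$ with these properties:
\begin{itemize}
\item $V_0\subset B_J$, and for $n\ge1$ we have $f(V_n)\subset V_{n-1}$ and $V_n\subset B_{\omega_n}$ for some sign $\omega_n$;
\item $\Phi\circ f^n|V_n$ is a positive multiple of an admissible function $\phi_n$.
\end{itemize}
Take $V_0=\{x_0\}\times D$. This works by \eqref{e.Phi}, because $a\in[-1,1]^k\subset\inte\Sigma$.

Suppose $V_0,\dots,V_n$ have been constructed, and let $s$ be the slope of $\phi_n$. The disc $V_n$ meets leaves with either first symbol, at points with $y=\pm e_1+O(\delta)$. The images of these points under $f^n$ belong to $Z$. Since $z$ is extremal, \eqref{e.taylor} gives
\begin{equation}\label{e.compete}
\phi_n(y_n)-\phi_n(0)\ge|s_1|-O(\eta).
\end{equation}

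None of $z_1,\dots,z_n$ is in $B_J$, so $z_{n+1}\in B$ by the definition of $Z$. By Lemma~\ref{l.escape}(1), it lies in $B_+$, $B_-$ or $B_J$. If $z_{n+1}\in B_J$, then $y_n$ is within $O(\delta)$ of $c(J)$, where $u=0$ and $v\le-9/10$. The left side of \eqref{e.compete} is then at most $-9/10+O(\eta)$, which is impossible.

So $z_{n+1}\in B_\sigma$ for some $\sigma$, and $y_n=\sigma e_1+O(\delta)$. Now \eqref{e.compete} gives
\[
\sigma s_1\ge|s_1|-O(\eta)\ge-1/10 .
\]
Put $\omega_{n+1}=\sigma$ and $V_{n+1}=f^{-1}(V_n)\cap B_\sigma$. Lemmas~\ref{l.graph}(3) and~\ref{l.pull} complete the induction. In particular $z\in W_\omega$.

By \eqref{e.Phi}, the maximum of $\Phi$ on $W_\omega\cap B_J$ is attained over the interior of $J$, and the second derivative along the leaf is $-2/\delta+o(1)$. So $z$ is a non-degenerate critical point.

Write $D(\Phi\circ f^n)(z_n)=\alpha\,dx+\beta\cdot dy$. This covector vanishes on the tangent to the leaf through $z_n$, so $|\alpha|\le o(1)|\beta|$. Its restriction to the nearly vertical disc $V_n$ is a positive multiple of $D\phi_n(y_n)$. Hence $\beta$ is a positive multiple of $D\phi_n(0)+O(\eta)$, and the bounds follow.
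\end{proof}

\subsection{Each leaf is tangent for at most one parameter}

By Proposition~\ref{p.ext},
\begin{equation}\label{e.mu}
\mu=\max_\omega\mu_\omega,\qquad\text{where }\ \mu_\omega(\tau)=\max_{x\in J}\Phi_\tau\big(x,Y_\omega(\tau,x)\big).
\end{equation}
The functions being maximized have derivative $1+o(1)$ in $\theta$ and bounded derivatives in $a$. Moreover $\mu=\theta+|a_1|+O(\delta)$. So for each $a$, the function $\theta\mapsto\mu(a,\theta)$ is strictly increasing and has a unique zero $\theta_0(a)\in(-2,2)$. This zero is a Lipschitz function of $a$.

\begin{prop}\label{p.unique}
For each $\omega$ there is at most one parameter $\tau$ such that $\mu(\tau)=\mu_\omega(\tau)=0$.
\end{prop}

\begin{proof}
Consider two such parameters. For each of them take the extremal point on $W_\omega$ and the sequence $(z_n,p_n,s^{(n)})$ of Proposition~\ref{p.ext}. Write $\Delta$ for the difference between corresponding quantities. The number
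\[
\mathbf d=|\Delta\tau|+\sup_{n\ge0}\big(|\Delta z_n|+|\Delta p_n|+|\Delta s^{(n)}|\big)
\]
is finite. We write $o(\mathbf d)$ for $o(1)\,\mathbf d$.

Fix $n$ and let $\sigma=\omega_{n+1}$. The triple $(z_n,p_{n+1},s^{(n+1)})$ is a function of $(\tau,z_{n+1},p_n,s^{(n)})$: apply $f_\tau$ to the point, pull back the covector, and divide by its $dv$-coefficient, which is $\delta+o(1)$. This function is defined on the convex set given by $z_{n+1}\in B_\sigma$, $|p_n|\le1$, $|s^{(n)}|_\infty\le3$. There it is $o(1)$-close in $C^1$ to the corresponding function for the model, which is affine. By the mean value theorem,
\begin{align*}
\Delta x_n&=\pm10\,\Delta x_{n+1}+o(\mathbf d),&
\Delta p_{n+1}&=\pm10\,\delta^{-1}\Delta p_n+o(\mathbf d),\\
\Delta y_n&=\delta L_\sigma\Delta y_{n+1}+o(\mathbf d),&
\Delta s^{(n+1)}&=DS_\sigma\,\Delta s^{(n)}+o(\mathbf d).
\end{align*}
Taking suprema over $n$ gives $\sup|\Delta y_n|=o(\mathbf d)$ and $\sup|\Delta p_n|=o(\mathbf d)$. Any product of $k$ matrices $DS_\sigma$ is diagonal with entries $\pm3/2$. Thus
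\[
|\Delta s^{(n)}|\le\tfrac23|\Delta s^{(n+k)}|+o(\mathbf d),
\]
and $\sup|\Delta s^{(n)}|=o(\mathbf d)$ as well.

At time zero, $(p_0,s^{(0)})=(\partial_x\Phi,\partial_u\Phi)/\partial_v\Phi$. By \eqref{e.Phi},
\[
\Delta p_0=-2\delta^{-1}\Delta x_0+o(\mathbf d),\qquad \Delta s^{(0)}=\Delta a+o(\mathbf d).
\]
So $\Delta x_0$ and $\Delta a$ are $o(\mathbf d)$. The recursion for $x$ then gives $\sup|\Delta x_n|=o(\mathbf d)$. Finally, $\Phi$ vanishes at both extremal points, so \eqref{e.Phi} gives $\Delta\theta=o(\mathbf d)$.

Altogether $\mathbf d\le\mathbf d/2$ once $\UU_k$ is small, independently of $\omega$. Hence $\mathbf d=0$.
\end{proof}

\section{Proof of Theorem~\ref{t.A}}\label{s.proof}

We first describe all orbits up to the bifurcation.

\begin{prop}\label{p.global}
Suppose $\mu(\tau)\le0$. Then the limit set of $f=f_\tau$ consists of $\Lambda$ and finitely many hyperbolic fixed points.
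\begin{enumerate}
\item If $\mu(\tau)<0$, then $f\in\HS$.
\item If $\mu(\tau)=0$, then $f\notin\HS$. The non-transverse intersections of stable and unstable manifolds of points of the limit set are exactly the orbits of the extremal points. Each extremal point is a quadratic tangency of a leaf with $W^s(Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l.escape}(3), the times that an orbit spends in $B$ form an interval. Suppose that a visit of an orbit to $B_J$ is preceded by another one. The point of the later visit is in $Z$, and it is not extremal, by Proposition~\ref{p.ext}. So $\Phi<0$ there, and this visit is the last, by Lemma~\ref{l.escape}(2). Thus no orbit visits $B_J$ more than twice.

Together with Lemma~\ref{l.escape}(1), this shows that a forward or backward half-orbit contained in $B$ has all but finitely many points in $B_+\cup B_-$. It therefore accumulates only on $\Lambda$. Every other half-orbit eventually follows $\tilde f$ outside $B$. This proves the claim about the limit set.

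There are three kinds of full orbits.
\begin{itemize}
\item Orbits that avoid $B$. By Remark~\ref{r.out} they create neither tangencies nor cycles.
\item Orbits that enter or leave $B$. They come from a source or go to a sink. So the intersections along them are transverse, and they belong to no cycle.
\item Orbits contained in $B$. If such an orbit is not in $\Lambda$, it contains a point $z\in Z$, and $\Phi(z)\ge0$ by Lemma~\ref{l.escape}. Then $\mu(\tau)=0$ and $z$ is extremal.
\end{itemize}

If $\mu(\tau)<0$, the limit set is hyperbolic and has no cycles. By Newhouse's theorem \cite{Ne}, a diffeomorphism with these two properties is Axiom A with no cycles.

If $\mu(\tau)=0$, an extremal point $z$ lies in the hypersurface $\{\Phi=0\}\subset W^s(Q)$. By Proposition~\ref{p.ext}, its leaf is quadratically tangent to that hypersurface. Suppose that $f\in\HS$. Then the transitive set $\Lambda$ lies in a basic set $\Lambda'$, and $z\in W^u(\Lambda')\cap W^s(\Lambda')=\Lambda'$. This is impossible, since stable and unstable manifolds are transverse at points of a hyperbolic set.
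\end{proof}

Let $m=k$. Proposition~\ref{p.global} shows that $\theta^*=\theta_0$, and it proves (a) and (c). The set of parameters $\{\theta<\theta_0(a)\}$ is connected, which gives (b).

If a point of $W_\omega$ lies in the unstable manifold of a periodic point, then that periodic point is in $\Lambda$ and $\omega$ is eventually periodic. So (d) holds at $\tau=(a,\theta^*(a))$ unless
\begin{equation}\label{e.bad}
\mu(\tau)=\mu_\omega(\tau)=0
\end{equation}
for some eventually periodic $\omega$. There are countably many such sequences. By Proposition~\ref{p.unique}, each of them rules out at most one $a$. This proves the theorem for $m=k$.

Now let $m<k$, and write points of $[-1,1]^k$ as $(a,b)$ with $a\in[-1,1]^m$. Let $\UU_m$ be a small $C^2$-neighborhood of the family $(F_{(a,0),\theta})$. Any family in $\UU_m$ is the restriction to $b=0$ of
\[
f_{(a,b),\theta}=f_{a,\theta}\circ F_{(a,0),\theta}^{-1}\circ F_{(a,b),\theta},
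\]
which belongs to $\UU_k$. This gives all the assertions except the last one.

For each $\omega$, let $\mathcal B_\omega$ be the set of families in $\UU_m$ for which \eqref{e.bad} holds at some parameter. By \eqref{e.mu}, the numbers $\mu$ and $\mu_\omega$ depend continuously on the diffeomorphism. As the parameter space is compact, $\mathcal B_\omega$ is closed in $\UU_m$.

By Proposition~\ref{p.unique}, the family $(f_{(a,b),\theta})_{a,\theta}$ belongs to $\mathcal B_\omega$ for at most one $b$. These families converge to the given one in the $C^r$ topology as $b\to0$. So $\mathcal B_\omega$ has empty interior.

The complement of the union of the sets $\mathcal B_\omega$, over all eventually periodic $\omega$, is therefore residual in $\UU_m$. Its members satisfy (d) for every $a$. This completes the proof of Theorem~\ref{t.A}. \qed

\end{document}
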